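\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}^1}

\begin{document}

\title{The Hurwitz existence problem for almost uniform plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Belyi functions whose local degrees over the three critical values are, with some exceptions, divisible by $2$, $3$ and $l\in\{3,4,5\}$. We determine, in all degrees, the realizable passports of the generalized Latt\`es maps in this class, solving a problem of Pakovich. For an arbitrary fixed non-empty list of exceptions, we show that in large degree realizability is equivalent to the solvability of one equation in the binary polyhedral group. For $l=3,4$ this requires additional hypotheses, which cannot be omitted.
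\end{abstract}

\maketitle

\section{Introduction}

A \emph{passport} $\Pi=(\Pi_1,\Pi_2,\Pi_3,n)$ consists of three partitions of $n$ having $n+2$ entries in total. It is \emph{realizable} if these partitions list the local degrees of a rational function over three points outside of which it is unramified. Equivalently, they list the black degrees, the white degrees and the halved face degrees of a connected bicolored plane graph. Deciding which passports are realizable is a central case of the Hurwitz existence problem \cite{eks}. Song, Wen and Zhang \cite{swz} recently proved that all passports of prime degree are realizable. In composite degree there are many exceptions. A conjecture of Zieve (see \cite{liu}) predicts that in each of them either the entries of some partition have a common divisor, or the least common multiples of the three partitions form a Euclidean triple.

The oldest exceptions come from the Platonic solids. Fix $l\in\{3,4,5\}$, set $(k_1,k_2,k_3)=(2,3,l)$, and call an entry of $\Pi_i$ \emph{exceptional} if it is not divisible by $k_i$. Theorems of Gr\"unbaum \cite{gru}, Malkevitch \cite{mal}, Fisk \cite{fisk} and Izmestiev \cite{izm} restrict the graphs with at most two exceptional entries. Pakovich \cite{pak1,pak2} explained these theorems by showing that the corresponding functions are compositions. His method gives necessary conditions, and it applies to certain passports with at most three exceptional entries. This paper is concerned with sufficient conditions, and with any number of exceptional entries.

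We begin with the first passports for which no decomposition is forced, those of generalized Latt\`es maps. Write $k^*$ for a string of entries equal to $k$, and $\overline{k}^*$ for a string of multiples of $k$. Problem~8.2 of \cite{pak2} asks which passports of the following forms are realizable:
\begin{equation}\label{forms}
\begin{array}{ll}
\big((\overline2^*,u),(\overline3^*,v),(\overline5^*,w),n\big), & 2\nmid u,\ 3\nmid v,\ 5\nmid w,\\[0.6ex]
\big((\overline2^*,u),(\overline3^*,v),(\overline4^*,w),n\big), & 2\nmid u,\ 3\nmid v,\ 2\nmid w,\\[0.6ex]
\big((\overline2^*,u),(\overline3^*,v),(\overline3^*,w),n\big), & 2\nmid u,\ 3\nmid v,\ 3\nmid w,\\[0.6ex]
\big((\overline2^*,u),(\overline3^*,v,w),(\overline3^*),n\big), & 2\nmid u,\ 3\nmid v,\ 3\nmid w.
\end{array}
\end{equation}
Adrianov and Kreines \cite{ak} realized the last two forms in the case where every non-exceptional entry of $\Pi_i$ equals $k_i$, and announced analogous results for $l=4,5$. The passports that describe coverings of Euclidean orbifolds were settled by Pascali and Petronio \cite{pp}. Our first result answers the question completely.

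\begin{theorem}\label{t1}
Up to interchanging $\Pi_2$ and $\Pi_3$, the only non-realizable passports of the forms \eqref{forms} are
\[
\big((2^*,1),(3^*,1),(6^*,1),n\big)\quad\text{and}\quad\big((2^*,1),(6^*,2,1),(3^*),n\big),
\]
where $n$ is not of the form $x^2+xy+y^2$ with $x,y\in\mathbb Z$.
\end{theorem}

In particular, Zieve's conjecture holds for all the passports \eqref{forms}.

To state the second result, let $\Sigma$ be the unit sphere and $G$ the rotation group $A_4$, $S_4$ or $A_5$, for $l=3,4,5$ respectively. Its order is denoted by $N$. The quotient map $\beta:\Sigma\to\CP$ has three critical values $t_1,t_2,t_3$, with local degree $k_i$ over $t_i$. We call the points of $\beta^{-1}(t_i)$ the \emph{vertices of color $i$}. Regarding $z\in\Sigma$ as a purely imaginary quaternion, put
\[
q(z,\theta)=-(\cos\pi\theta+z\sin\pi\theta).
\]
This is a lift to $SU(2)$ of the rotation through $2\pi\theta$ about $z$. If $z$ has color $i$, then $q(z,a/k_i)$ lies in the binary polyhedral group $\widetilde G$ for every integer $a$. Consider the following condition on a passport.

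\begin{itemize}
\item[$(*)$] To every entry $a$ of every $\Pi_i$ one can assign a vertex $z$ of color $i$ so that the product of all the elements $q(z,a/k_i)$ equals $1$.
\end{itemize}

The order of the factors is immaterial, since each of them ranges over a conjugacy class. Non-exceptional entries contribute only signs, and it follows from \eqref{rh} below that $(*)$ depends only on the exceptional entries and on $n$ modulo $N$.

\begin{theorem}\label{t2}
Every realizable passport satisfies $(*)$. Conversely, fix a non-empty list of exceptional entries, each assigned to one of the three partitions. If $l=4$, assume that not all of them are even entries of $\Pi_3$. If $l=3$, assume that not all of them belong to $\Pi_1$. Then there is a constant $C$ such that a passport satisfying $(*)$ and having exactly these exceptional entries is realizable whenever
\begin{enumerate}
\item $l\in\{4,5\}$ and $n\ge C$, or
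\item $l=3$ and each of $\Pi_2,\Pi_3$ has at least $C$ entries equal to $3$.
\end{enumerate}
\end{theorem}

No assumption is made on the sizes of the non-exceptional entries. The additional hypotheses for $l=3,4$ are discussed in Remark~\ref{sharp}. The necessity of $(*)$ is not new in substance. It is a form of the lifting invariant of Serre and Fried \cite{ser,fri}, and it is close to the test that Zhu \cite{zhu} derived from the angle constraints of Mondello and Panov \cite{mp}. The new statement is the converse.

As an illustration, we make the criterion explicit for triangulations of the sphere, in which loops and multiple edges are allowed. Call a list of integers \emph{pure} if its members not divisible by $5$ are either all congruent to $\pm1$ or all congruent to $\pm2$ modulo $5$, and \emph{mixed} otherwise.

\begin{theorem}\label{t3}
Consider a list of $v$ positive integers with sum $6v-12$, exactly $e\ge1$ of which are not divisible by $5$. It is not the list of vertex degrees of a triangulation in any of the following cases:
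\begin{enumerate}
\item $e=1$;
\item $e=2$, and the list is mixed or $v$ is odd;
\item $e=3$, and either the list is pure and $v$ is even, or it is mixed and $v$ is odd;
\item $e=4$, the list is pure, and $v$ is odd.
\end{enumerate}
In all other cases it is such a list, provided that $v$ is large enough in terms of these $e$ numbers.
\end{theorem}

The proofs treat a Belyi function as a spherical cone metric with holonomy in $G$. We use several known devices: the insertion of a sphere along a slit \cite{gkm}, the gluing of cone metrics along slits \cite{mp}, the construction of projective structures from triangles whose corners have distinct images \cite{ab,gm}, and Belyi's idea of removing unwanted critical values by composition. The main difficulty is to make every cone point lie over a prescribed one of the three critical values.

Section~2 sets up the surgery, and Section~3 proves the necessity of $(*)$. Theorems~\ref{t1}, \ref{t2} and \ref{t3} are proved in Sections~4, 5 and 6. Section~7 describes what is left open.

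\section{Surfaces and surgery}

The mirror circles of the Platonic solid cut $\Sigma$ into \emph{basic triangles} with angles $\pi/k_1,\pi/k_2,\pi/k_3$, whose sides we call \emph{edges}. There are $N/k_i\ge4$ vertices of color $i$. Antipodal vertices have the same color, except that for $l=3$ the antipodal map interchanges the colors $2$ and $3$.

By a \emph{surface} we mean an oriented two-sphere $X$ with an orientation-preserving branched covering $f:X\to\CP$. Its vertices and edges are pulled back from $\Sigma/G$. The \emph{angle} of a point $y$ is $\theta(y)=\deg_yf/k_i$ if $y$ is a vertex of color $i$, and $\theta(y)=\deg_yf$ if $y$ is not a vertex. A point of angle $1$ is \emph{regular}. The branches of $\beta^{-1}\circ f$, called \emph{developing maps}, give $X$ a spherical metric with total angle $2\pi\theta(y)$ at $y$. Conversely, a sphere glued from pieces of $\Sigma$ by elements of $G$ is a surface. The Riemann--Hurwitz formula reads
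\begin{equation}\label{rh}
\frac{2\deg f}{N}=2+\sum_{y\in X}\big(\theta(y)-1\big).
\end{equation}
Hence, to realize a passport, it suffices to construct a surface whose non-regular points are vertices with the colors and angles prescribed by the entries $a\ne k_i$. The degree and the number of regular vertices are then automatically correct.

To \emph{raise} a point by $x$ is to increase its angle by $x$. A \emph{demand} consists of a color and a positive integer $x$, its \emph{size}. It is \emph{met} by raising a regular vertex of that color by $x$. Each entry $(x+1)k_i$ of $\Pi_i$ with $x\ge1$ gives a demand of color $i$ and size $x$. We write $|L|$ for the total size of a list $L$ of demands, and $R$ for the total size of the demands of $\Pi$.

An \emph{arc} is a simple path whose interior points are regular. If its two ends coincide, it is a \emph{loop}. Its image under a developing map is its \emph{development}, and the arc is \emph{plain} if this path in $\Sigma$ is injective, ends included. Suppose that two surfaces contain arcs, not both loops, with the same development. Cut along these arcs and glue each bank of one cut to the opposite bank of the other. The result is a surface in which the angles at corresponding ends are added and all other angles are unchanged.

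In particular, we can \emph{insert a sphere} along a plain arc with ends $P,Q$, that is, glue in a copy of $\Sigma$. This raises each of $P,Q$ by $1$, or raises $P$ by $2$ if $P=Q$. We always perturb the arc first so that its interior contains no vertices. The inserted part is then a \emph{fresh sphere with ends $P,Q$}. By this we mean an open disc of regular points that develops bijectively onto the complement of a simple path and contains at least two vertices of each color. Any simple path inside it, which may terminate at one or both of its ends, is a plain arc.

\begin{lemma}\label{rows}
Let a plain arc join vertices $P$ and $Q$. Let $p,q\ge1$, and let $L,L'$ be lists of demands with $p+|L|=q+|L'|$. Then, by inserting spheres, one can raise $P$ by $p$, raise $Q$ by $q$, and meet $L$ and $L'$.
\end{lemma}

\begin{proof}
Insert a sphere along the arc and decrease $p$ and $q$ by $1$. If $p$ becomes zero and $L$ is non-empty, remove a demand from $L$, replace $p$ by its size, and replace $P$ by a vertex of its color in the fresh sphere. Do the same for $q$, $L'$ and $Q$. Join the current $P$ and $Q$ inside the fresh sphere, and repeat.
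\end{proof}

\begin{lemma}\label{complete}
Let a surface contain two disjoint fresh spheres, the first with ends $P,Q$. Suppose we are given a demand of size $x$ and two further lists $L,L'$ with $\delta=|L|-|L'|\in[0,x]$. Let $s,t\ge0$ be integers with $s+t=x-\delta$. Then, by surgery inside the two fresh spheres, one can meet all these demands, raise $P$ by $s$, and raise $Q$ by $t$.
\end{lemma}

\begin{proof}
In the first fresh sphere choose a vertex $Z$ of the color of the first demand and, if $\delta>0$, another vertex $W$ of the color of a demand in $L$. Join $Z$ to $P$, $Q$ and $W$ by arcs with disjoint interiors. Insert $s$ spheres along $ZP$ and $t$ spheres along $ZQ$. If $\delta>0$, apply Lemma~\ref{rows} to $ZW$, raising $Z$ by $\delta$ and meeting $L$ and $L'$. If $\delta=0$ and the lists are non-empty, meet them by applying Lemma~\ref{rows} to an arc in the second fresh sphere.
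\end{proof}

The lists in Lemma~\ref{complete} will be obtained by adding demands one at a time to the list of smaller total size. Once the difference is at most $x$, adding demands of size at most $x$ in this way keeps it so.

Let $z$ be a vertex of color $i$, and let $\alpha\in(0,1)$ with $k_i\alpha\in\mathbb Z$. Identifying the sides of a lune with corners $\pm z$ and angle $2\pi\alpha$ gives the \emph{football} $F_\alpha$. Its only non-regular points are its two poles, both of angle $\alpha$. Suppose that a vertex $y$ of color $i$ and angle $1-\alpha$ is joined to a point $p$ by a geodesic arc of length less than $\pi$. The same arc occurs in $F_\alpha$ as part of a meridian. Gluing along it makes $y$ regular, raises $p$ by $1$, and creates a vertex of angle $\alpha$ and of the color antipodal to $i$.

The football $F=F_{1/2}$ with poles of color $1$ is the quotient of $\Sigma$ by a half-turn. Apart from its poles, it has at least two vertices of each color. An arc starting at a vertex of color $1$ is \emph{admissible} if its development, starting at $z$, misses $-z$ and projects injectively to the quotient of $\Sigma$ by the half-turn about $z$. Such an arc is plain, and it also occurs in $F$. The next lemma shows that a vertex of angle $1/2$ can be used to meet arbitrary demands, with no parity restriction.

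\begin{lemma}\label{chain}
Let $h$ be a vertex of color $1$ with half-integer angle, joined by an arc to a vertex $p\ne h$. Let $x\ge1$, let $L$ be a list of demands, and let $0\le m\le x+|L|$. Assume either that $\theta(h)=1/2$ and the arc is admissible, or that $m=x+|L|$ and the arc is plain. Then one can raise $p$ by $x$, meet $L$, and replace $h$ by a vertex of color $1$ and angle $\theta(h)+m$.
\end{lemma}

\begin{proof}
We make $x+|L|$ steps, each of which raises the far end of the current arc by $1$.

The first $x+|L|-m$ steps are \emph{football steps}. Perturb the arc away from the vertices and glue in $F$ along it. Then $h$ becomes regular, and the second pole of $F$ becomes the new $h$. Let $U$ be the open disc obtained from $F$ by removing the arc. It contains the new $h$ and a regular vertex of each color, and the far end lies on its boundary. Every simple path in $U$ starting at the new $h$ is admissible. We can therefore continue either with the same far end or with a regular vertex of any color.

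In each of the last $m$ steps, insert a sphere along the current arc. This also raises $h$ by $1$, and the fresh sphere provides the next arc in the same way.
\end{proof}

\section{Monodromy in the binary polyhedral group}

The following lemma is standard (compare \cite{mp}). It proves the first assertion of Theorem~\ref{t2}.

\begin{lemma}\label{mono}
Let $y_1,\dots,y_r$ include all non-regular points of a surface. Join a regular base point to them by arcs with disjoint interiors, leaving in counterclockwise order. Develop these arcs starting from the same germ, and let $z_j$ be their ends in $\Sigma$. Then
\[
q(z_1,\theta(y_1))\cdots q(z_r,\theta(y_r))=1.
\]
\end{lemma}

\begin{proof}
Identify the surface conformally with $\CP$ so that $\infty$ is a regular point different from the $y_j$. Let $s$ be the developing map. The functions $s/\sqrt{s'}$ and $1/\sqrt{s'}$ have constant Wronskian, so their monodromy is a lift to $SL_2(\mathbb C)$ of the monodromy of $s$. It is trivial at $\infty$, where $s'$ generically has a double zero and always has even order. Rotate $z_j$ to $0$, and let $\tau$ be a local coordinate at $y_j$ and $\theta=\theta(y_j)$. The two functions then behave like $\tau^{(1+\theta)/2}$ and $\tau^{(1-\theta)/2}$. Their monodromy is $-\operatorname{diag}(e^{i\pi\theta},e^{-i\pi\theta})$, which is $q(z_j,\theta)$.
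\end{proof}

For three points the converse is classical and goes back to Schwarz and Klein \cite{sch,kle}.

\begin{lemma}\label{klein}
Let $z_1,z_2,z_3$ be vertices and $\theta_1,\theta_2,\theta_3$ positive non-integers. Suppose that the elements $q(z_j,\theta_j)$ lie in $\widetilde G$, do not all commute, and have product $1$. Then there is a surface whose non-regular points are three vertices with the colors of the $z_j$ and the angles $\theta_j$.
\end{lemma}

\begin{proof}
Take the hypergeometric equation with exponents $(1\pm\theta_j)/2$ at three finite points. Its monodromy matrices have product $1$ and the same traces as the $q(z_j,\theta_j)$. An irreducible triple in $SL_2(\mathbb C)$ with product $1$ is determined up to conjugacy by its traces. Hence the ratio $s$ of two suitable solutions has the given monodromy, and $f=\beta\circ s$ is a rational function. The map $s$ is locally injective away from the three points and has exponent $\theta_j$ at the $j$th one. Its value there is $z_j$, because for non-integer $\theta$ the element $q(z,\theta)$ determines $z$.
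\end{proof}

\section{Passports of generalized Latt\`es maps}

Let $\Pi$ have one of the forms \eqref{forms}. Its exceptional entries prescribe a vertex $h$ of color $1$ and angle $1/2+m$, and vertices $y_1,y_2$ with colors in $\{2,3\}$ and angles $\alpha_1+m_1$, $\alpha_2+m_2$. Here $0<\alpha_j<1$, and $m,m_1,m_2$ are non-negative integers. We number the vertices so that $m_1\le m_2$. If $l=3$, comparing the sums of $\Pi_2$ and $\Pi_3$ modulo $3$ shows that $\alpha_1=\alpha_2$ exactly when $y_1$ and $y_2$ have different colors.

There is a convex triangle $T\subset\Sigma$, made of basic triangles, whose corners have the colors of $h,y_1,y_2$ and the angles $\pi/2,\pi\alpha_1,\pi\alpha_2$. Indeed, Schwarz's list \cite{sch} contains the basic triangle and, for $l=5$, a triangle with angles $\pi/2,\pi/3,2\pi/5$. Replacing a corner by its antipode replaces the other two angles by their supplements, and this produces all the required triangles.

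The double $D(T)$ of $T$ is a surface with three non-regular points, which we also denote by $h,y_1,y_2$. The triangle $T$ lies in a lune of angle $\pi/2$ with corner $h$, so every simple path in $T$ starting at $h$ is admissible. By \eqref{rh}, the degree of $D(T)$ is $\frac N2(\alpha_1+\alpha_2-\frac12)$. There are three possibilities.
\begin{itemize}
\item The degree is $1$, and $T$ is basic.
\item The degree is $3$. Then $l=3$, the vertices $y_1,y_2$ have the same color, and $D(T)$ has a regular vertex of each of the other two colors.
\item The degree is at least $5$. Then $D(T)$ has a regular vertex of each color, and at least two of color $1$.
\end{itemize}

\begin{lemma}\label{arc}
Suppose that the non-regular points of a surface are a vertex $h$ of color $1$ and angle at least $3/2$, and two vertices with colors in $\{2,3\}$. Then $h$ is joined by a plain arc to a regular vertex of any given color.
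\end{lemma}

\begin{proof}
Consider a disc bounded by two edges from $h$ to a vertex $y$, with no non-regular point inside. The two edges develop to edges of $\Sigma$ with the same ends, hence to the same edge. Gluing them together gives a covering of $\Sigma$ branched only over these ends. So the disc consists of copies of $\Sigma$ cut along an edge. In particular, it contains a fresh sphere with ends $h,y$, and its angle at $y$ is at least $2\pi$.

For $i=2,3$, at least three edges join $h$ to vertices of color $i$. If none of them ends at a regular vertex, two of them end at the same non-regular vertex. They then bound a disc as above, and the fresh sphere provides all the required arcs.

Otherwise we have the required arcs for the colors $2$ and $3$. Let $W$ be a regular neighbor of $h$ of color $2$. Three edges join $W$ to vertices of color $1$. If all of them ended at $h$, they would cut the surface into three discs, one of which would be as above but with angle less than $2\pi$ at $W$. Hence one of them ends at a regular vertex $B$, and the path $hWB$ is plain.
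\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Case 1: $m>R$.} Lemma~\ref{mono}, applied to $D(T)$, gives a non-commuting triple with product $1$. We have $q(z,\theta+1)=-q(z,\theta)$, and for half-integer $\theta$ also $q(-z,\theta)=-q(z,\theta)$. So Lemma~\ref{klein} gives a surface with angles $1/2+m-R$, $\alpha_1+m_1$, $\alpha_2+m_2$ and the right colors. If $R>0$, we finish by Lemmas~\ref{arc} and \ref{chain}.

From now on $m\le R$.

\smallskip
\emph{Case 2: $m_2\ge1$.} If $m_1<m_2$, insert $m_1$ spheres along the side $y_1y_2$ of $D(T)$, and apply Lemma~\ref{chain} to the side $hy_2$ with $x=m_2-m_1$.

If $m_1=m_2$, insert $m_1-1$ spheres along $y_1y_2$ and glue in $F$ along $hy_2$. The triangle $T$ embeds in $F$. Take a simple path in $F$ that runs from the second pole, outside $T$, to an interior point of $hy_2$, and then inside $T$ to $y_1$. It defines an admissible arc from the new $h$ to $y_1$ in the glued surface. Apply Lemma~\ref{chain} with $x=1$.

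\smallskip
From now on $m_1=m_2=0$. If $R=0$, then $D(T)$ realizes $\Pi$. If $D(T)$ has a regular vertex of the color of some demand, we join it to $h$ inside a copy of $T$ and apply Lemma~\ref{chain}. So we may assume that $R\ge1$ and that one of the following holds:
\begin{itemize}
\item[(A)] $T$ is basic;
\item[(B)] $D(T)$ has degree $3$, and all demands have the common color of $y_1,y_2$.
\end{itemize}
We call a list of demands \emph{flat} if $l=3$ and all its members have size $1$ and the same color $c\in\{2,3\}$.

For $y\in\{y_1,y_2\}$ of angle $\alpha$, let $T_y$ be the triangle with the same data as $T$, except that $y$ is replaced by a corner $y'$ of angle $\pi(1-\alpha)$ and of the antipodal color. Gluing $F_\alpha$ to $D(T_y)$ along a geodesic from $y'$ to a vertex $p$ makes $y'$ regular, restores $y$, and raises $p$ by $1$.

\smallskip
\emph{Case 3: $m=R$.} Choose $y$ of angle $1/3$ and glue $F_{2/3}$ to $D(T)$ along the side $yh$. This raises $h$ by $1$. Cut along the full meridian through $h$, this football is a lune $\Lambda$ of angle $4\pi/3$, which embeds in $\Sigma$. Apart from its poles and $h$, the football has at least two vertices of each color, at least one of them interior to $\Lambda$.

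Choose an interior vertex $p$ of the color of the first demand, and glue in $F_{1/3}$ along the meridian from the new pole to $p$. This restores $y$ and raises $p$ by $1$. Paths in $\Lambda$ avoiding the last cut give plain arcs from $h$ to $p$ and to a regular vertex of each color. Lemma~\ref{chain} supplies the remaining $R-1$ steps.

\smallskip
\emph{Case 4: $m<R$, and the list of demands is not flat.} Let the first demand have maximal size, and let $i$ be its color. In (B), choose $y$ of angle $1/3$. In (A), choose $y$ of color $i$ if $i\ne1$, and arbitrarily otherwise. Then $D(T_y)$ has a regular vertex $p$ of color $i$. Glue in the football along the geodesic $y'p$ in one copy of $T_y$. In the resulting surface, admissible arcs join $h$ to $p$ and to every other vertex of the second copy of $T_y$.

We are done if $R=1$, and Lemma~\ref{chain} applies if the first demand has size at least $2$. Suppose that $R\ge2$ and all sizes are $1$. Then we are in (A). To apply Lemma~\ref{chain}, we need a regular vertex in the second copy whose color $i'$ is that of another demand. Such a vertex exists in the following situations.
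\begin{itemize}
\item If $l\ge4$, the degree of $D(T_y)$ is at least $5$, which suffices when $i'\ne i$ or $i'=i=1$. When $i'=i\ne1$, take $y'$, which is now regular.
\item If $l=3$ and two colors occur, order the demands so that $i\ne1$ and $i'\ne i$. Take the regular vertex of color $1$, or $y'$.
\end{itemize}

There remains the situation where $l=3$ and all demands have color $1$. Take a quadrangle with black vertices $A,B$ and white vertices $V,W$, and double the edge $AV$. Attach a black leaf $h$ to $W$ and a white leaf to $A$, one in each of the two quadrangular faces. This graph has passport $((4,2,1),(3,3,1),(3,3,1),7)$, so it meets one demand. The path $hWB$ is admissible, and Lemma~\ref{chain} applies.

\smallskip
\emph{Case 5: $1\le m<R$, and the list is flat, of color $c$.} Choose $R'\in\{m-1,m\}$ with $R'\equiv R\pmod2$. We construct a surface that has the prescribed exceptional vertices, meets $R'$ of the demands, and contains a plain arc between two regular vertices of color $c$. Lemma~\ref{rows} then meets the remaining demands.

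If $R'=m$, use Case~3. For $m\ge2$, the last fresh sphere contains the required arc. For $m=1$, the lune $\Lambda$ contains it: one of its two poles, both now regular, has color $c$, and so does a non-polar vertex other than $p$.

If $R'=m-1$, choose $y$ so that $y'$ has color $c$ in (A), and so that $y$ has angle $2/3$ in (B). Glue the football to $D(T_y)$ along $y'h$, which raises $h$ by $1$. The football contains two regular vertices of color $c$, one of which is $y'$ in (A). Cut along the meridian through $h$, it is a lune embedded in $\Sigma$, so plain arcs join these vertices to each other and to $h$. This suffices if $R'=0$. Otherwise we apply Lemma~\ref{chain} and use the last fresh sphere.

\smallskip
\emph{Case 6: $m=0$, and the list is flat.} By \eqref{rh}, $\Pi$ is one of the two passports displayed in the theorem, with $n\equiv1$ or $n\equiv3\pmod6$ respectively. This case is contained in \cite{pp}, and we recall the argument. Let $\mathcal O$ be the quotient of $\mathbb C$ by the translations in $\mathbb Z[\omega]$ and the sixth roots of unity, where $\omega=e^{2\pi i/3}$. It is the orbifold of signature $(2,3,6)$. A realization of $\Pi$ is a self-covering of $\mathcal O$. It lifts to a map $z\mapsto az+b$ with $a\in\mathbb Z[\omega]$, so $n=|a|^2$ has the form $x^2+xy+y^2$.

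Conversely, let $n=|a|^2$. If $n\equiv1\pmod 6$, the map induced by $z\mapsto az$ fixes the three singular points. If $n\equiv3\pmod 6$, it sends the point of order $3$ to the point of order $6$ and fixes the other two. In each case it realizes $\Pi$.
\end{proof}

Case~4 with $m=0$ gives the following statement, which is needed in the next section.

\begin{corollary}\label{phi}
Let $L$ be a non-flat list of demands with $|L|\ge2$. There is a surface whose non-regular points are three vertices of local degree $1$, one of each color, and the vertices meeting $L$. It is obtained by a football step, so its exceptional vertex of color $1$ lies in a disc $U$ as in Lemma~\ref{chain}.
\end{corollary}

\begin{remark}
One may add further generic points $t_4,t_5,\dots$ with $k_i=1$ and treat their preimages as vertices of new colors. Every surface has regular vertices of these colors in the triangles adjacent to $h$, so a demand of a new color never leads to (A) or (B). Thus every genus zero branch datum consisting of three partitions as in \eqref{forms} and at least one further non-trivial partition is realizable. Together with Theorem~\ref{t1}, this contains the main theorem of \cite{ak}.
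\end{remark}

\section{Any number of exceptional entries}

Let $\Pi$ satisfy $(*)$ and the hypotheses of Theorem~\ref{t2}. Its exceptional entries prescribe angles $\theta_1,\dots,\theta_e$, and $(*)$ provides a solution of
\begin{equation}\label{sol}
q_1\cdots q_e=(-1)^R,\qquad q_j=q(z_j,\theta_j),
\end{equation}
with vertices $z_j$ of the prescribed colors. Let $g_j\in G$ be the rotation corresponding to $q_j$, and let $H$ be the group generated by the $g_j$. No $g_j$ is trivial, so $e\ge2$. For $l=3,4$, the hypothesis says that some $g_j$ lies outside the normal four-group of $G$.

We may permute the $q_j$ cyclically and apply the Hurwitz moves $(q,q')\mapsto(q',q'^{-1}qq')$ and their inverses to consecutive terms, renumbering the $\theta_j$ accordingly. For $v\in\Sigma$ put $v_j=g_1\cdots g_jv$, so that $v_0=v_e=v$. Fix once and for all a point $v^*\in\Sigma$ that is not a vertex.

\begin{lemma}\label{general}
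One can choose a solution of \eqref{sol} and a point $v$, which is either $v^*$ or a vertex of a prescribed color, as desired, so that no $g_j$ fixes $v$ and, if $e\ge3$, the points $v_j$ take at least three values.
\end{lemma}

\begin{proof}
For $e=2$, take any $v$ not fixed by $g_1$. Let $e\ge3$. If $|H|=2$, then $e\ge4$ and $q_1q_2=\pm1$. Conjugating $q_1,q_2$ by a suitable element of $\widetilde G$, we obtain a solution with $|H|>2$.

We can now choose $v$ with an $H$-orbit of at least three points. This is clear for $v^*$, and it is clear for vertices if $H$ has an element of order at least $3$. Otherwise $H$ is a four-group, which acts freely outside six points. These points include all vertices of some color only if $l\le4$ and $H$ is normal, which is excluded.

Suppose that $g_j$ fixes $v$. Some $g_k$ does not preserve $\{v,-v\}$. Bring $g_j$ next to $g_k$ by moves that leave $g_j$ unchanged. These moves conjugate other terms by $g_j^{\pm1}$, which does not affect whether they fix $v$. One more move replaces $g_j$ by its conjugate by $g_k^{\pm1}$, which does not fix $v$. Repeating this, we reach a solution in which no $g_j$ fixes $v$.

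Suppose now that the $v_j$ take only two values. Then they alternate, so $e\ge4$ and $g_jg_{j+1}v=v$ for all $j$ modulo $e$. If $g_j^2v=v$ for all $j$, then all the points $g_jv$ coincide, and the orbit of $v$ has two points. So after a cyclic permutation we have $g_2^2v\ne v$. Replace $(q_2,q_3)$ by $(q_3,q_3^{-1}q_2q_3)$. The new third rotation sends $v$ to $g_3^{-1}v\ne v$. The new point $v_2=g_1g_3v=g_1g_2^{-1}v$ differs from $v_1=g_1v$ and from $v_0=g_1g_2v$.
\end{proof}

We call $\theta(P)-1$ the \emph{excess} of a point $P$ of integer angle.

\begin{lemma}\label{seed}
There is a number $b$, depending only on the exceptional entries, for which surfaces of the following two kinds exist. Each contains vertices $y_1,\dots,y_e$ with the prescribed colors and angles $\theta_j$, and has no other non-regular points except possibly $P$ and $Q$.
\begin{enumerate}
\item There is a plain loop at a point $P$, which is either a non-vertex or a vertex of a prescribed color, as desired. Its excess satisfies $b_P\le b$ and $b_P\equiv R\pmod2$.
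\item There are vertices $P\ne Q$ of prescribed colors, a plain loop at each of them, and a plain arc $PQ$, all with disjoint interiors. Their excesses satisfy $b_P,b_Q\le b$ and $b_P+b_Q\equiv R\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose the solution and $v$ by Lemma~\ref{general}. Then $v_j\ne v_{j-1}$ for all $j$. We first construct a polygon, with regular interior points, whose corners develop to $v_0,\dots,v_{e-1}$ in clockwise order and whose sides develop to shortest geodesics. For $e=2$, take $\Sigma$ cut along such a geodesic.

For $e\ge3$, label the corners of an abstract polygon by the points $v_j$. It has a triangulation in which every triangle carries three distinct labels. Indeed, if some label occurs only once, draw all diagonals from that corner. Otherwise find three consecutive distinct labels, cut off the middle corner, and use induction. For every side and diagonal choose a shortest geodesic between its labels, in general position if they are antipodal. The three geodesics of a triangle either form a simple closed curve, which bounds a disc on each side, or fill a segment, whose complement is a disc. In both cases they bound a disc with the required orientation. Gluing these discs gives the polygon.

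Put $\tilde r_j=(q_1\cdots q_{j-1})\,q_j\,(q_1\cdots q_{j-1})^{-1}=q(z_j',\theta_j)$. The corresponding rotation sends $v_{j-1}$ to $v_j$. Let $\alpha_j$ be the fractional part of $\theta_j$. In the football $F_{\alpha_j}$ with pole $z'_j$, take the cap around this pole bounded by the parallel through $v_{j-1}$. Its boundary loop develops to a circular arc from $v_{j-1}$ to $v_j$, with the cap on the left. This arc either coincides with the development of the $j$th side of the polygon or forms a simple closed curve with it. Attach the cap to the $j$th side, directly in the first case and through the appropriate intermediate disc in the second.

We obtain a surface in which all corners are identified to one point $P$ and the sides of the polygon are plain loops. The pole of the $j$th cap is $y_j$. Insert $\theta_j-\alpha_j$ spheres along the meridian from $y_j$ to $P$. The holonomy around $P$ is trivial, so $P$ has an integer angle. Now apply Lemma~\ref{mono} with a base point inside the polygon. The sides occur counterclockwise in the order $e,\dots,1$, and $P$ contributes the central element $(-1)^{b_P}$. Hence
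\[
(-1)^{b_P}=\tilde r_e\cdots\tilde r_1=q_1\cdots q_e=(-1)^R.
\]

(2) At least three vertices of each color are not fixed by $g_1$. Choose one of them, $v'$, of the color of $Q$ and different from $v_0$ and $v_1$. Repeat the construction with the corners
\[
v_0,\ v',\ g_1v',\ v_1,\ \dots,\ v_{e-1},
\]
taking the side from $g_1v'$ to $v_1$ to be the reversed $g_1$-image of the side from $v_0$ to $v'$. Glue these two sides together by $g_1$, and attach the first cap to the side from $v'$ to $g_1v'$. The corners $v'$ and $g_1v'$ give the point $Q$. The rest of the argument is unchanged.

For given exceptional entries there are finitely many solutions of \eqref{sol} and finitely many choices of $v$ and $v'$. So only finitely many surfaces are needed, and $b$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $x_1\ge x_2\ge\cdots$ be the sizes of the demands of $\Pi$, with missing terms read as $0$. Every inserted sphere increases the sum of the angles' deviations $\theta-1$ by $2$. Hence, if we start from a surface of Lemma~\ref{seed} and create only the prescribed points, the total amount of raising still to be done is always even.

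\smallskip
\emph{Case 1: $x_2\ge2b+6$.} Take a surface of the second kind, with $P$ and $Q$ of the colors of the first two demands, and insert two spheres along $PQ$. It remains to raise $P$ by $p=x_1-b_P-2\ge1$ and $Q$ by $q=x_2-b_Q-2\ge1$, and to meet the other demands.

If there are other demands, split those after the third into two lists whose sizes differ by $\delta\le x_3$. Since $(p-1)+(q-1)\ge x_1\ge x_3$, we can apply Lemma~\ref{complete} with $x=x_3$, $s\le p-1$ and $t\le q-1$.

Now $P$ and $Q$ must be raised by positive amounts with an even sum. If both amounts are odd, insert one sphere along $PQ$. Finish by inserting spheres along the two loops.

\smallskip
\emph{Case 2: $x_2<2b+6$ and $x_1\ge3b+10$.} Take a surface of the first kind, with $P$ of the color of the first demand, and insert two spheres along the loop. Meet all the other demands by Lemma~\ref{complete} with $x=x_2$ and $t=0$. The excess of $P$ is then at most $b+4+x_2<x_1$. Finish by inserting spheres along the loop.

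\smallskip
\emph{Case 3: $x_1<3b+10$.} Here ``bounded'' means bounded in terms of the exceptional entries. The \emph{type} of a demand is the pair formed by its color and its size, and the number of possible types is bounded. By \eqref{rh}, up to a bounded error, the number of regular vertices of color $c$ is a sum of contributions of the demands. A demand of size $x$ contributes
\[
\frac{Nx}{2k_c}-(x+1)\quad\text{if its color is }c,\qquad\frac{Nx}{2k_c}\quad\text{otherwise}.
\]
All these numbers are positive, with one exception. If $l=3$, a demand of size $1$ and color $c\in\{2,3\}$, which we call a demand of flat type, contributes $0$ to the color $c$. Therefore, by increasing $C$, we can ensure that either some non-flat type or each of the two flat types occurs as many times as we wish. We call this type, or these two types, \emph{abundant}.

Choose a sublist $L_0$ of $b+2$ or $b+3$ demands with $|L_0|\equiv R\pmod2$. Take a surface of the first kind in which $P$ is not a vertex. Insert spheres along its loop until $P$ has excess $|L_0|$. At least one sphere is inserted, so there are at least two regular vertices of color $1$.

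Near $P$ the covering is $z\mapsto z^{|L_0|+1}$. By Thom's theorem \cite{thom}, any collection of partitions of $d$ with total ramification $d-1$ is realized by a polynomial. So we can replace the covering near $P$ by one that has, for each demand in $L_0$ of size $x$, a point of local degree $x+1$, these points lying over distinct values $c_1,c_2,\dots$. Call the resulting covering $f_0$. Its degree $n_0$ is bounded.

Let $\varphi:Y\to\CP$ be the surface of Corollary~\ref{phi} for the list consisting of $2r$ demands of each abundant type. By the count above, we can choose a bounded $r$ for which $Y$ has at least $b+3$ regular vertices of each color outside $\overline U$. Take an orientation-preserving homeomorphism $\iota:\CP\to Y$ that sends $t_1,t_2,t_3$ to the exceptional vertices of colors $1,2,3$, and sends each $c_j$ to a regular vertex outside $\overline U$ of the color of the corresponding demand. Consider the surface
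\[
f=\varphi\circ\iota\circ f_0 .
\]
Since $\varphi$ is unramified at its exceptional vertices, $f$ has the prescribed exceptional vertices. Its other non-regular points meet $L_0$ and $2rn_0$ demands of each abundant type. Moreover, each regular vertex of $f_0$ of color $1$ lies in a double cover of $U$ branched at the pole, and this double cover is a fresh sphere. So $f$ has two disjoint fresh spheres.

The unmet demands have even total size. If $C$ is large, they still include as many demands as we wish of an abundant type, say of size $x$. Set three of these aside. Split the rest into two lists, placing the demands of this type last, so that the sizes of the lists differ by $\delta\le x$. Then $\delta\equiv x\pmod2$.

In the first fresh sphere, join two vertices $P,Q$ of the color of this type, and insert $(x+\delta)/2\ge1$ spheres along the arc. Finally, apply Lemma~\ref{complete} with $s=t=(x-\delta)/2$. Each of $P$ and $Q$ has now been raised by $x$, and all demands are met.
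\end{proof}

\begin{remark}\label{sharp}
The additional hypotheses cannot be omitted. For $l=4$ and $j\ge3$, the passport $((2^*),(3^*),(4^*,2,2,2,2,4j),12(j-1))$ satisfies $(*)$. By \cite[Theorem~3.1]{pak2}, a realization would factor through the dihedral Belyi function of degree $6$. The right factor would have degree $2(j-1)$ and a point of local degree $2j$, which is impossible.

For $l=3$, the same argument with the cyclic function of degree $3$ excludes the passport $((2^*,1,1,1,1,2j),(3^*),(3^*),6(j-1))$, $j\ge3$, which also satisfies $(*)$. The exceptions in Theorem~\ref{t1} show that entries equal to $3$ must be required.
\end{remark}

\section{Triangulations}

\begin{proof}[Proof of Theorem~\ref{t3}]
A triangulation with the given vertex degrees exists if and only if the passport with $\Pi_1=(2^*)$, $\Pi_2=(3^*)$ and $\Pi_3$ equal to the given list is realizable. By Theorem~\ref{t2}, it suffices to decide when $(*)$ holds for $l=5$.

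Identify $\widetilde G$ with $SL_2(\mathbb F_5)$ so that $q(z,1/5)$, which has order $5$, is conjugate to $S=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $q(z,a/5)$ is conjugate to $(-1)^{a+1}S^a$. The sum of the degrees is even, so $(*)$ says that $(-1)^v$ is a product of conjugates of the matrices $S^a$, where $a$ runs over the $e$ exceptional degrees. These transvections form two conjugacy classes, according to whether $a\equiv\pm1$ or $a\equiv\pm2\pmod 5$. Each class is closed under inversion.

The possible products of two commuting transvections are as follows. If their classes are equal, the product is $1$ or a transvection of the other class. If their classes differ, it is a transvection of either class.

A non-commuting pair is conjugate to $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$, and its product has trace $2+ac$. This trace is $0$ or $-1$ if the classes differ, and $1$ or $-2$ if they are equal. The trace $-2$ does occur, and the product is then the negative of a transvection of the same class.

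These facts settle $e\le3$. Two transvections can have central product only if their classes are equal, and this product is $1$. Three can have product $1$ exactly when the list is mixed, and product $-1$ exactly when it is pure.

Let $e=4$. If the list is mixed, replacing two transvections by a commuting product can produce either a pure or a mixed triple, so both signs occur. If it is pure, the product $1$ occurs. Suppose the product is $-1$. Then the products of the first two and of the last two factors have opposite traces, both in $\{2,1,-2\}$, so these traces are $2$ and $-2$. One product is then $1$ or a transvection of the other class, while the second is the negative of a transvection of the same class. This is a contradiction.

Finally, if $e\ge5$, replacing two transvections of the more frequent class by a commuting product gives a mixed list of length $e-1$. By induction, both signs occur.
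\end{proof}

\section{Further directions}

Theorem~\ref{t2} does not prove Zieve's conjecture, even for polyhedral types. It keeps the exceptional entries fixed as the degree grows, whereas Theorem~\ref{t1} shows that for the forms \eqref{forms} no such restriction is needed. This suggests the following question.

\begin{problem}
Let $l\in\{4,5\}$, and suppose that $(*)$ has a solution whose image in $G$ is neither cyclic nor dihedral. Is the passport realizable as soon as $n$ is large in terms of the \emph{number} of exceptional entries?
\end{problem}

Some restriction on the solution is necessary here. If all solutions are cyclic, a realization must factor through a quotient of $\Sigma$, and the degree of the right factor bounds the exceptional entries. The dihedral types $(2,2,r)$ are also not treated above. For them a fresh sphere has only two vertices of the third color, so Lemma~\ref{rows} is no longer available.

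\end{document}
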